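\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\def\N{\mathbb{N}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{rem}{\noindent {\it Remark}: }{$\Diamond$\par}

\begin{document}

\title{{\bf Filtering the Wright-Fisher diffusion by Newton interpolation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaleyat-Maurel and Genon-Catalot proved that a Wright-Fisher diffusion observed through binomial or negative binomial counts is a computable filter: its filtering, prediction and smoothing distributions are finite mixtures of Beta distributions with explicit weights. We give a short proof of their theorem. On polynomials of bounded degree, the transition operator is an interpolation polynomial of the generator. Written in Newton's form, this polynomial gives the mixture and its weights at once, and the weights are nonnegative by Rolle's theorem. No dual process is introduced and no system of differential equations is solved.
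\end{abstract}

\noindent
{\bf Running title:} Wright-Fisher filter and interpolation.

\section{Introduction}
Let $x(t)$ be the frequency of one of two alleles in a large population, modelled by the Wright-Fisher diffusion with mutation
\begin{equation}\label{wf}
dx(t)=[\delta'(1-x(t))-\delta x(t)]\,dt+2\sqrt{x(t)(1-x(t))}\,dW_t,\qquad x(0)=\eta .
\end{equation}
Here $W$ is a Brownian motion, $\eta\in(0,1)$ is independent of $W$, and $\delta,\delta'\ge2$, so that $(x(t))$ is a Markov process on $(0,1)$. The path is hidden. At times $0\le t_1<t_2<\ldots$, one records counts $Y_1,Y_2,\ldots$. Conditionally on the path they are independent, and $Y_n$ takes the value $y$ with probability $f_{x(t_n)}(y)$, where either
\begin{equation}\label{bin}
f_x(y)=\binom Ny x^y(1-x)^{N-y},\qquad 0\le y\le N,
\end{equation}
or
\begin{equation}\label{binneg}
f_x(y)=\binom{m+y-1}{y}x^m(1-x)^y,\qquad y\ge0,
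\end{equation}
for a fixed integer $N\ge1$ or $m\ge1$.

The problem is to find the law of $x(t_s)$ given $Y_1,\ldots,Y_n$. Chaleyat-Maurel and Genon-Catalot (2009), hereafter CG, showed that all these laws are explicit finite mixtures of Beta distributions when the initial law is a suitable mixture of this kind. The substance of their result is a formula, with nonnegative coefficients, for the action of the transition operator $P_t$ on $x^i(1-x)^j$ (their Theorems 4.1 and 4.2, in the numbering of the arXiv version), and its translation into mixture weights (their Proposition 4.5).

Two proofs of this formula are in use. Both begin by applying the generator $L$ to $x^i(1-x)^j$. CG then integrate the resulting differential system by two successive inductions, with the help of a rational identity proved separately. The shorter proof is by duality. It goes back to Ethier and Griffiths (1993), is summarized in Griffiths and Span\`o (2010, Section 2), and was brought to filtering by Papaspiliopoulos and Ruggiero (2014); see also Kon Kam King {\em et al.} (2021) for smoothing and Judd and Span\`o (2026) for time-changed signals. There, one introduces a death process on $\N^2$ and passes from the identity between generators to a duality between semigroups. To get the weights, one shows that the surviving types are hypergeometric given their number, and one computes the law of this number, which involves a convolution of exponential distributions (see Tavar\'e (1984)). This approach also explains the weights genealogically and applies to other signals.

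In the present paper, all these steps are replaced by one substitution. For suitable multiples $g_{i,j}$ of $x^i(1-x)^j$, the generator identity is Pascal's rule,
$$
(L+a_{i+j})\,g_{i,j}=g_{i-1,j}+g_{i,j-1},
$$
where the $-a_k$ are the eigenvalues of $L$. With $d=i+j$, the products $(L+a_{d-r+1})\cdots(L+a_d)\,g_{i,j}$ are therefore binomial sums. These are exactly the products that occur when $P_t=e^{tL}$ is expanded by Newton's interpolation formula at the nodes $-a_d,\ldots,-a_0$. The expansion is the formula of CG, already in closed form.

The ingredients are classical. The generator identity is the one used in both earlier proofs. Reducing $P_t$ to a matrix exponential is standard for polynomial diffusions (Filipovi\'c and Larsson (2016)). For the Newton form of a matrix exponential, see Putzer (1966) and McCurdy (1978). Divided differences of the exponential have been used for moments of functionals of exponential Brownian motion by Baxter and Brummelhuis (2010), and for sums of exponential variables by Levy (2020). Our contribution is only the observation that Newton's products match the generator identity, which makes the rest of the earlier proofs unnecessary. We use no result from the papers just cited.

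Section \ref{pwf} establishes three elementary properties of the diffusion. Section \ref{suff} sets up the filtering recursions. Section \ref{main} contains the formula for $P_t$ (Theorem \ref{moments}), the mixture weights (Proposition \ref{mix}), and their application to filtering, prediction and smoothing (Theorem \ref{filter} and Proposition \ref{smooth}). The Appendix recalls the proof of Newton's formula.

\section{Properties of the diffusion.}\label{pwf}
We write $P_th(x)=E[h(x(t))\mid x(0)=x]$ and
$$
Lh=2x(1-x)h''+[\delta'(1-x)-\delta x]h'.
$$
Let $\pi$ be the Beta distribution with parameters $(\delta'/2,\delta/2)$. We denote its density by $\pi(x)$, and $\int h\,d\pi$ by $\pi(h)$. For $i,j,k\in\N=\{0,1,\ldots\}$, set
$$
h_{i,j}(x)=x^i(1-x)^j,\qquad c_k(\delta)=k[2(k-1)+\delta],\qquad a_k=c_k(\delta+\delta').
$$
Note that $c_0(\delta)=0$ and $0=a_0<a_1<a_2<\ldots$.

\begin{lemma}\label{gen}
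For $i,j\in\N$,
\begin{equation}\label{lh}
(L+a_{i+j})h_{i,j}=c_i(\delta')h_{i-1,j}+c_j(\delta)h_{i,j-1},
\end{equation}
where a term with a negative index is zero.
\end{lemma}
\begin{proof}
Differentiation gives
\begin{align*}
\frac{Lh_{i,j}}{h_{i,j}}&=c_i(\delta')\frac{1-x}{x}+c_j(\delta)\frac{x}{1-x}-(4ij+\delta i+\delta'j)\\
&=\frac{c_i(\delta')}{x}+\frac{c_j(\delta)}{1-x}-a_{i+j}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{interp}
Fix $t\ge0$ and $d\in\N$. Let $q$ be a polynomial such that $q(-a_k)=e^{-a_kt}$ for $0\le k\le d$. Then $P_th=q(L)h$ for every polynomial $h$ of degree at most $d$.
\end{lemma}
\begin{proof}
By (\ref{lh}) with $j=0$, the matrix of $L$ in the basis $1,x,\ldots,x^d$ is triangular, with distinct diagonal entries $-a_0,\ldots,-a_d$. It is thus diagonalizable, and we may assume that $Lh=-a_kh$ for some $k\le d$. In It\^o's formula for $h(x(t))$, the stochastic integral has a bounded integrand, so $P_th=h-a_k\int_0^tP_\tau h\,d\tau$. Hence $P_th=e^{-a_kt}h=q(L)h$.
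\end{proof}

The last property is the usual reversibility, of which we need only the following case.

\begin{lemma}\label{rev}
If $h$ is a polynomial, nonnegative on $(0,1)$, then $(h\pi)P_t=(P_th)\pi$ as measures.
\end{lemma}
\begin{proof}
We have $\pi(x)Lh=(2x(1-x)\pi(x)h')'$. For a polynomial $f$, integration by parts gives $\pi(fLh)=-2\pi(x(1-x)f'h')$, which is symmetric in $f$ and $h$. So $L$ is symmetric on polynomials, and by Lemma \ref{interp} so is $P_t$. The equality $\pi(hP_tf)=\pi(fP_th)$ says that the two measures on $(0,1)$ have the same moments.
\end{proof}

\section{Conditions for a computable filter.}\label{suff}
Put $X_n=x(t_n)$ and $\Delta_n=t_{n+1}-t_n$. Let $\nu_{s|n}$ be the law of $X_s$ given $Y_1,\ldots,Y_n$, so that $\nu_{1|0}$ is the law of $X_1$. For a probability $\nu$ on $(0,1)$, define
$$
p_\nu(y)=\int f_x(y)\,\nu(dx),\qquad \varphi_y(\nu)(dx)=\frac{f_x(y)\,\nu(dx)}{p_\nu(y)}.
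$$
Bayes' formula and the Markov property give the standard recursions for a hidden Markov model (see {\em e.g.} Capp\'e {\em et al.} (2005)). Filtering and prediction obey
\begin{equation}\label{rec}
\nu_{n|n}=\varphi_{Y_n}(\nu_{n|n-1}),\qquad \nu_{s|n}=\nu_{n|n}P_{t_s-t_n}\quad(s>n),
\end{equation}
and the likelihood of $Y_1,\ldots,Y_n$ is $\prod_{s=1}^np_{\nu_{s|s-1}}(Y_s)$. For $s<n$, smoothing obeys
\begin{equation}\label{back}
\nu_{s|n}(dx)\propto b_s(x)\,\nu_{s|s}(dx),\quad\mbox{where}\quad b_n=1,\quad b_s=P_{\Delta_s}[f_{\cdot}(Y_{s+1})\,b_{s+1}].
\end{equation}

Let ${\cal F}$ be the class of the distributions
$$
\nu_{i,j}=\frac{h_{i,j}\,\pi}{\pi(h_{i,j})}=\mbox{Beta}\Big(i+\frac{\delta'}2,\;j+\frac\delta2\Big),\qquad i,j\in\N,
$$
and let $\bar{\cal F}_f$ be the class of their finite mixtures. The normalizing constant is the Beta integral
\begin{equation}\label{norm}
\pi(h_{i,j})=\frac{(\delta'/2)_i\,(\delta/2)_j}{((\delta+\delta')/2)_{i+j}},\qquad (z)_k=z(z+1)\cdots(z+k-1).
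\end{equation}
Following Chaleyat-Maurel and Genon-Catalot (2006), we check two conditions, which keep the recursions (\ref{rec}) inside $\bar{\cal F}_f$:
\begin{itemize}
\item (C1) each $\varphi_y$ maps ${\cal F}$ into ${\cal F}$;
\item (C2) each $\nu\mapsto\nu P_t$ maps ${\cal F}$ into $\bar{\cal F}_f$.
\end{itemize}

\section{Main results.}\label{main}

\subsection{Condition (C1): Updating.}
Both (\ref{bin}) and (\ref{binneg}) have the form $f_x(y)=\kappa(y)h_{u(y),v(y)}(x)$, where $\kappa(y)$ is the binomial coefficient and $(u(y),v(y))$ equals $(y,N-y)$ or $(m,y)$ respectively. Since $h_{i,j}h_{k,l}=h_{i+k,j+l}$, we obtain (C1) in the explicit form
\begin{equation}\label{c1}
\varphi_y(\nu_{i,j})=\nu_{i+u(y),j+v(y)},\qquad p_{\nu_{i,j}}(y)=\kappa(y)\frac{\pi(h_{i+u(y),j+v(y)})}{\pi(h_{i,j})}.
\end{equation}

\subsection{Condition (C2): Newton's formula.}
Let $\phi$ be a smooth real function and let $z_0,\ldots,z_d$ be distinct real numbers. The divided differences of $\phi$ are
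$$
\phi[z_0,\ldots,z_r]=\sum_{k=0}^r\frac{\phi(z_k)}{\prod_{0\le l\le r,\,l\ne k}(z_k-z_l)}.
$$
We use two textbook facts, proved in the Appendix. Newton's polynomial
\begin{equation}\label{newton}
q(z)=\sum_{r=0}^d\phi[z_0,\ldots,z_r]\,(z-z_0)\cdots(z-z_{r-1})
\end{equation}
agrees with $\phi$ at $z_0,\ldots,z_d$, and, for each $r$,
\begin{equation}\label{rolle}
\phi[z_0,\ldots,z_r]=\phi^{(r)}(\xi)/r!\quad\mbox{for some real }\xi .
\end{equation}
Empty products are equal to $1$. For $\phi(z)=e^{tz}$ and $z_k=-a_{d-k}$, the divided differences are
\begin{equation}\label{B}
B_t(a_d,\ldots,a_{d-r})=\sum_{k=0}^r\frac{e^{-a_{d-k}t}}{\prod_{0\le l\le r,\,l\ne k}(a_{d-l}-a_{d-k})}.
\end{equation}
The $k$-th denominator has sign $(-1)^{r-k}$, so these are the quantities that CG denote by the same symbol.

\begin{theo}\label{moments}
Let $t\ge0$, $i,j\in\N$ and $d=i+j$. Then
\begin{multline}\label{pth}
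P_th_{i,j}=\sum_{k=0}^i\sum_{l=0}^j\binom{k+l}{k}\,c_i(\delta')\cdots c_{i-k+1}(\delta')\;c_j(\delta)\cdots c_{j-l+1}(\delta)\\
\times B_t(a_d,\ldots,a_{d-k-l})\;h_{i-k,j-l},
\end{multline}
and all the coefficients are nonnegative.
\end{theo}
\begin{proof}
Set
$$
g_{i,j}=\frac{h_{i,j}}{c_1(\delta')\cdots c_i(\delta')\;c_1(\delta)\cdots c_j(\delta)},
$$
and $g_{i,j}=0$ if an index is negative. Then (\ref{lh}) reads $(L+a_{i+j})g_{i,j}=g_{i-1,j}+g_{i,j-1}$. Applying this Pascal rule $r$ times, $0\le r\le d$, we get
$$
(L+a_{d-r+1})\cdots(L+a_d)\,g_{i,j}=\sum_{k+l=r}\binom rk g_{i-k,j-l}.
$$
Take for $q$ the polynomial (\ref{newton}) with $\phi(z)=e^{tz}$ and $z_k=-a_{d-k}$. By Lemma \ref{interp},
\begin{equation}\label{ptg}
P_tg_{i,j}=q(L)g_{i,j}=\sum_{r=0}^dB_t(a_d,\ldots,a_{d-r})\sum_{k+l=r}\binom rk g_{i-k,j-l}.
\end{equation}
This is (\ref{pth}). By (\ref{rolle}), $B_t(a_d,\ldots,a_{d-r})=t^re^{t\xi}/r!\ge0$.
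\end{proof}

Integrating against $\pi$ turns this formula into (C2).

\begin{prop}\label{mix}
Let $t\ge0$, $i,j\in\N$ and $d=i+j$. Then
$$
\nu_{i,j}P_t=\sum_{k=0}^i\sum_{l=0}^j\alpha^{i,j}_{i-k,j-l}(t)\,\nu_{i-k,j-l},
$$
where the weights
\begin{equation}\label{alpha}
\alpha^{i,j}_{i-k,j-l}(t)=\frac{\binom ik\binom jl}{\binom d{k+l}}\;a_d\cdots a_{d-k-l+1}\;B_t(a_d,\ldots,a_{d-k-l})
\end{equation}
are nonnegative and add up to $1$.
\end{prop}
\begin{proof}
Since $c_1(\delta)\cdots c_k(\delta)=2^kk!\,(\delta/2)_k$, formula (\ref{norm}) gives $\pi(g_{i,j})=\binom di/(a_1\cdots a_d)$. By Lemma \ref{rev}, $\nu_{i,j}P_t=(P_tg_{i,j})\pi/\pi(g_{i,j})$. By (\ref{ptg}), the weight of $\nu_{i-k,j-l}$ is therefore $B_t(a_d,\ldots,a_{d-r})$, with $r=k+l$, multiplied by
$$
\binom rk\frac{\pi(g_{i-k,j-l})}{\pi(g_{i,j})}=\frac{\binom rk\binom{d-r}{i-k}}{\binom di}\,a_d\cdots a_{d-r+1}=\frac{\binom ik\binom jl}{\binom dr}\,a_d\cdots a_{d-r+1}.
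$$
The weights add up to $1$ because $\nu_{i,j}P_t$ is a probability.
\end{proof}

\begin{rem}
CG observe that the spectral expansion of $P_th_{i,j}$ in Jacobi polynomials does not suggest the positivity in (\ref{pth}). The two expansions come from the same polynomial $q$. Its Lagrange form gives the spectral expansion, and its Newton form gives the positive one.
\end{rem}

\subsection{Filtering, prediction and likelihood.}
\begin{theo}\label{filter}
Let $\nu=\sum w_{i,j}\nu_{i,j}\in\bar{\cal F}_f$. Then $p_\nu(y)=\sum w_{i,j}\,p_{\nu_{i,j}}(y)$, and
\begin{align*}
\varphi_y(\nu)&=\sum_{i,j}\frac{w_{i,j}\,p_{\nu_{i,j}}(y)}{p_\nu(y)}\;\nu_{i+u(y),j+v(y)},\\
\nu P_t&=\sum_{k,l}\Big(\sum_{i\ge k,\,j\ge l}w_{i,j}\,\alpha^{i,j}_{k,l}(t)\Big)\nu_{k,l},
\end{align*}
with the coefficients (\ref{c1}) and (\ref{alpha}). Consequently, if the law of $\eta$ or of $X_1$ belongs to $\bar{\cal F}_f$, then all $\nu_{s|n}$ with $s\ge n$ belong to $\bar{\cal F}_f$. Their weights, and the likelihood, are given by finitely many explicit operations.
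\end{theo}
\begin{proof}
The formulae follow by linearity from (\ref{c1}) and Proposition \ref{mix}. Insert them in (\ref{rec}).
\end{proof}

Updating shifts the indices by $(u(y),v(y))$, and prediction never increases them. In the stationary case $\nu_{1|0}=\pi=\nu_{0,0}$, each $\nu_{s|n}$ with $s\ge n$ thus has at most $(1+\sum_{k\le n}u(Y_k))(1+\sum_{k\le n}v(Y_k))$ components.

\subsection{Smoothing.}
\begin{prop}\label{smooth}
Assume that the law of $X_1$ belongs to $\bar{\cal F}_f$, and let $s<n$. The backward function in (\ref{back}) is a finite sum $b_s=\sum\beta_{k,l}h_{k,l}$ with explicit coefficients $\beta_{k,l}\ge0$. If $\nu_{s|s}=\sum w_{i,j}\nu_{i,j}$, then
$$
\nu_{s|n}\propto\sum_{i,j,k,l}w_{i,j}\,\beta_{k,l}\,\frac{\pi(h_{i+k,j+l})}{\pi(h_{i,j})}\;\nu_{i+k,j+l}.
$$
In particular, $\nu_{s|n}$ belongs to $\bar{\cal F}_f$.
\end{prop}
\begin{proof}
The finite nonnegative combinations of the $h_{k,l}$ include $b_n=1$. They are preserved by multiplication by $f_\cdot(y)$, which shifts the indices and multiplies the coefficients by $\kappa(y)$. They are preserved by $P_t$, which acts by (\ref{pth}). So (\ref{back}) computes $b_s$ in the stated form. Multiplying $\nu_{s|s}$ by $b_s>0$ gives the result.
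\end{proof}

\section{Appendix}
We prove the two facts on divided differences (see de Boor (2005) for a survey). Let $q_r$ be the polynomial of degree at most $r$ that agrees with $\phi$ at $z_0,\ldots,z_r$, and let $q_{-1}=0$. By Lagrange's formula, the coefficient of $z^r$ in $q_r$ is $\phi[z_0,\ldots,z_r]$. The difference $q_r-q_{r-1}$ has the same coefficient of $z^r$ and vanishes at $z_0,\ldots,z_{r-1}$, so it is the $r$-th term of (\ref{newton}). Summing over $r$ gives $q=q_d$. Finally, $\phi-q_r$ has $r+1$ zeros, so its $r$-th derivative vanishes at some $\xi$ by Rolle's theorem. This is (\ref{rolle}).

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Baxter, B. and Brummelhuis, R. (2010). Functionals of exponential Brownian motion and divided differences. arXiv:1006.1996.
\item de Boor, C. (2005). Divided differences. {\em Surv. Approx. Theory} {\bf 1}, 46--69.
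\item Capp\'e, O., Moulines, E. and Ryd\'en, T. (2005). {\em Inference in Hidden Markov Models}. Springer.
\item Chaleyat-Maurel, M. and Genon-Catalot, V. (2006). Computable infinite-dimensional filters with applications to discretized diffusion processes. {\em Stochastic Process. Appl.} {\bf 116}, 1447--1467.
\item Chaleyat-Maurel, M. and Genon-Catalot, V. (2009). Filtering the Wright-Fisher diffusion. {\em ESAIM Probab. Stat.} {\bf 13}, 197--217. arXiv:0707.0537.
\item Ethier, S. N. and Griffiths, R. C. (1993). The transition function of a Fleming-Viot process. {\em Ann. Probab.} {\bf 21}, 1571--1590.
\item Filipovi\'c, D. and Larsson, M. (2016). Polynomial diffusions and applications in finance. {\em Finance Stoch.} {\bf 20}, 931--972.
\item Griffiths, R. C. and Span\`o, D. (2010). Diffusion processes and coalescent trees. arXiv:1003.4650.
\item Judd, N. A. and Span\`o, D. (2026). Subordinated Wright-Fisher priors. arXiv:2604.11363.
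\item Kon Kam King, G., Papaspiliopoulos, O. and Ruggiero, M. (2021). Exact inference for a class of hidden Markov models on general state spaces. {\em Electron. J. Stat.} {\bf 15}. arXiv:2006.03452.
\item Levy, E. (2020). On the density for sums of independent exponential, Erlang and gamma variates. arXiv:2006.12428.
\item McCurdy, A. C. (1978). A method for computing functions of a matrix based on Newton's divided difference formula. Technical Report UCB/ERL M78/69, University of California, Berkeley.
\item Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. {\em Bernoulli} {\bf 20}, 1999--2019.
\item Putzer, E. J. (1966). Avoiding the Jordan canonical form in the discussion of linear systems with constant coefficients. {\em Amer. Math. Monthly} {\bf 73}, 2--7.
\item Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. {\em Theoret. Population Biol.} {\bf 26}, 119--164.
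\end{list}

\end{document}
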